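\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{urem}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Unions of Arithmetic Progressions up to Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $n$ arithmetic progressions of length $n$ with distinct differences always cover at least $c\,n^2/(\log n)^{C}$ points, where $c,C>0$ are absolute constants. A construction shows that they may cover as few as $n^2/(\log n)^{1-o(1)}$ points. Both bounds extend to every length $\ell\geq n$, with $n\ell$ in place of $n^2$. For $\ell\geq n^{C(\log\log n)^4}$ we also find the exponent of the logarithm: the smallest union has $n\ell/(\log n)^{1+o(1)}$ points.
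\end{abstract}

\section{Introduction}

Consider $n$ arithmetic progressions of real numbers, with $\ell$ terms each and with distinct positive differences. Let $u_\ell(n)$ denote the least number of points that such a family can cover.

The rows of the $n\times n$ multiplication table form one such family. By Ford's solution \cite{Ford} of a problem of Erd\H os, they give
$$u_n(n)\leq \frac{n^2}{(\log n)^{0.086\ldots+o(1)}}.$$
In the other direction, Gilboa and Pinchasi \cite{GP} proved that $u_n(n)\geq c(\varepsilon)n^{2-\varepsilon}$ for every $\varepsilon>0$. Their argument counts pairwise intersections, which leads to the sum of $\gcd(b,b')/\max(b,b')$ over all pairs of differences. This is at most the G\'al sum $\sum\gcd(b,b')/\sqrt{bb'}$. Following work of Bondarenko and Seip \cite{BS}, the maximal size of the G\'al sum was determined by de la Bret\`eche and Tenenbaum \cite{BT}. Inserting their result in the argument of \cite{GP} gives
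$$u_n(n)\geq n^2\exp\left(-(2\sqrt2+o(1))\sqrt{\frac{\log n\,\log\log\log n}{\log\log n}}\right).$$
We know of no better bound in the literature. Since the estimate in \cite{BT} is sharp, this route goes no further.

We show that the true loss is only a power of $\log n$, and that the multiplication table is not extremal.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all integers $\ell\geq n\geq2$
$$\frac{c\,n\ell}{(\log n)^{C}}\leq u_\ell(n)\leq\frac{n\ell}{(\log n)^{1-o(1)}},$$
where $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $\ell$. In particular, $u_n(n)=n^2/(\log n)^{\Theta(1)}$.
\end{theorem}

When $\ell$ is slightly superpolynomial in $n$, the exponent in the upper bound is the right one.

\begin{theorem}\label{thm:long}
There are absolute constants $c,C>0$ such that if $n$ is large and $\ell\geq n^{C(\log\log n)^4}$, then $u_\ell(n)\geq c\,n\ell/\log n$. Hence, in this range,
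$$u_\ell(n)=\frac{n\ell}{(\log n)^{1+o(1)}}.$$
\end{theorem}

Instead of bounding the average multiplicity of a point, we look in each progression for a sparse set of points of low multiplicity. For a progression $\{b,2b,\ldots,\ell b\}$ in a family of the same form, the natural candidates are the points $mb$ where $m$ has no small prime factor. For arbitrary starting points there is no such description. If the progressions were infinite, we could appeal to a theorem of Rogers (see \cite[pp.~242--244]{HR}): a union of residue classes with given moduli has the least density when all the residues are $0$. The main task is to obtain information of this kind for progressions that are far shorter than their common period.

In Section \ref{sec:sieve} we prove a sieve estimate that holds for arbitrary residue classes with bounded moduli. In Section \ref{sec:boxes} we prove two inequalities for boxes in a product space. These tools are combined in Section \ref{sec:prog}, which ends with the construction for the upper bound. Section \ref{sec:app} gives a consequence for sieving in intervals and describes what remains open.

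We write $[n]=\{1,\ldots,n\}$. The exponent of a prime $p$ in $b$ is $v_p(b)$. The number of prime factors of $b$ is $\Omega(b)$ with multiplicity and $\omega(b)$ without.

\section{Residue classes with bounded moduli}\label{sec:sieve}

The next proposition plays the role of the fundamental lemma of sieve theory. The moduli need not be prime, coprime or distinct.

\begin{propos}\label{sieve}
Let $Q\geq2$, let $h=1+\log(\log_2Q)$, and let $t$ be a positive integer. Let $\CC\subseteq\Z$ be a union of residue classes with moduli at most $Q$, and let $\operatorname{dens}(\CC)$ be its density. If $J$ consists of $\ell$ consecutive integers and $\log\ell\geq180\,t^2h^2\log Q$, then
$$\left|\frac{|\CC\cap J|}{\ell}-\operatorname{dens}(\CC)\right|\leq2\,(7/8)^t.$$
\end{propos}

This is an arithmetic relative of Bazzi's theorem on bounded independence and DNF formulas \cite{Bazzi,Razborov}. As in those papers, and in Selberg's sieve, we use simple functions that equal $1$ off $\CC$ and have a small mean square. We control them by a maximal inequality and an iteration of the kind known as hole filling.

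For a periodic function $G:\Z\to\mathbb C$, let $\E G$ be its mean, let $\E_JG$ be its average on $J$, and put $\|G\|^2=\E|G|^2$. There is an orthogonal decomposition $G=\sum_dG_d$, where $G_d$ is a combination of the functions $e^{2\pi iax/d}$ with $\gcd(a,d)=1$. We call $G_d$ the part with \emph{denominator} $d$. We say that $G$ has \emph{level} at most $K$ if $G_d=0$ whenever $\log d>K$. Such a function has at most $e^{2K}$ frequencies, and they are $e^{-2K}$-separated modulo $1$. Summing geometric series gives
\begin{equation}\label{eq:window}
\left|\E_J|G|^2-\|G\|^2\right|\leq\frac{e^{4K}}{\ell}\|G\|^2.
\end{equation}

Given $\varphi:\mathbb R\to\mathbb R$ and a positive integer $q$, define
$$T_qG=\sum_d\varphi\left(\log\frac{d}{\gcd(d,q)}\right)G_d.$$
By the \emph{restriction} of $G$ to a class $c\bmod q$ we mean the function $m\mapsto G(c+qm)$. The restriction of $G_d$ has denominator $d/\gcd(d,q)$. Thus $T_q$ acts on the restriction of $G$ by multiplying its part with denominator $d'$ by $\varphi(\log d')$.

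\begin{lem}\label{cutoff}
Let $w=\log Q$, $K>0$, $\Lambda=4\sqrt{wK}$ and $k\in\mathbb R$. There is a function $\varphi$, equal to $1$ on $(-\infty,k]$ and to $0$ on $[k+h\Lambda,\infty)$, with the following property. For every $G$ of level at most $K$ there are finitely many functions $F_f$ of level at most $K$ such that
$$\max_{q\leq Q}|T_qG|^2\leq\sum_f|F_f|^2\quad\text{pointwise, and}\quad\sum_f\|F_f\|^2\leq4\|G\|^2.$$
\end{lem}

\begin{proof}
We use the classical construction of cutoffs by repeated convolution. Let $m=\lfloor\log_2Q\rfloor$, let $\chi_j$ be the uniform probability density on $[0,\Lambda/j]$, and put
$$\varphi=\one_{(-\infty,k]}*\chi_1*\cdots*\chi_m.$$
Since $\sum_{j\leq m}1/j\leq h$, this function takes the required values.

For an integer $1\leq f\leq Q$ let $s=\omega(f)\leq m$, and define
$$\alpha(f)=\prod_{p\mid f}\log p,\qquad\beta(f)=\frac{\alpha(f)\,s!}{2^{s+1}w^s},\qquad\varphi_f(y)=\sum_{g\mid f}\mu(f/g)\,\varphi(y-\log g),$$
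where $\mu$ is the M\"obius function. Up to a translation, $\varphi_f$ is obtained from $\varphi$ by taking $s$ successive differences, with steps $\log p$ for $p\mid f$. A difference of $\chi_j$ with step $a$ has $L^1$ norm at most $2aj/\Lambda$. Placing the $j$-th difference on $\chi_j$, we get
\begin{equation}\label{eq:diff}
|\varphi_f|\leq\alpha(f)\,s!\,(2/\Lambda)^s.
\end{equation}
Also, expanding the $s$-th power of $\log d=\sum_pv_p(d)\log p$ shows that for all $d$ and $s$
\begin{equation}\label{eq:sym}
\sum_{f\mid d,\ \omega(f)=s}\alpha(f)\leq\frac{(\log d)^s}{s!}.
\end{equation}

Set $F_f=\beta(f)^{-1/2}\sum_{d:\,f\mid d}\varphi_f(\log d)G_d$. By M\"obius inversion,
$$T_qG=\sum_{f\mid q}\beta(f)^{1/2}F_f\qquad(q\leq Q).$$
By \eqref{eq:sym} we have $\sum_{f\mid q}\beta(f)\leq1$, so the pointwise bound follows from the Cauchy--Schwarz inequality. Finally, \eqref{eq:diff} and \eqref{eq:sym} give
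$$\sum_{f\leq Q}\|F_f\|^2\leq\sum_d\|G_d\|^2\sum_{s\geq0}2\left(\frac{8wK}{\Lambda^2}\right)^s=4\|G\|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
Let $w=\log Q$, $K=36t^2h^2w$ and $\Lambda=4\sqrt{wK}=24thw$. For $0\leq s\leq t$ put $k_s=s(w+h\Lambda)$, so that $k_s+w\leq K$. The number $\eta=e^{4K}/\ell$ satisfies $\eta\leq e^{-K}\leq(7/8)^t$.

Let $V_s$ be the span of the functions that are supported on one of the given classes and whose restriction to that class has level at most $k_s$. These spaces are finite dimensional and increase with $s$. Let $G^{(s)}$ be the constant function $1$ minus its orthogonal projection on $V_s$. Then:
\begin{enumerate}
\item $G^{(s)}$ equals $1$ off $\CC$, has level at most $k_s+w$, and satisfies $\|G^{(s)}\|\leq1$;
\item the restriction of $G^{(s)}$ to any given class has only denominators $d$ with $k_s<\log d\leq k_s+w$;
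\item $\|G^{(s)}-G^{(s+1)}\|^2=\|G^{(s)}\|^2-\|G^{(s+1)}\|^2$.
\end{enumerate}
Put $e_s=\|G^{(s)}\|^2-\E_J(1-\one_\CC)$. By the first property and \eqref{eq:window},
\begin{equation}\label{eq:es}
\left|e_s-\E_J\bigl(\one_\CC|G^{(s)}|^2\bigr)\right|\leq\eta.
\end{equation}

For $s<t$, apply Lemma \ref{cutoff} with $k=k_s+w$ to $G=G^{(s)}-G^{(s+1)}$. By the second property, $T_qG=G^{(s)}$ on every given class of modulus $q$. Using \eqref{eq:window} for each $F_f$, and then the third property, we obtain
$$\E_J\bigl(\one_\CC|G^{(s)}|^2\bigr)\leq4(1+\eta)\|G\|^2\leq8(e_s-e_{s+1}).$$
Together with \eqref{eq:es}, this gives $e_{s+1}-\eta\leq\frac78(e_s-\eta)$. Since $e_0\leq1$, and $e_t\geq-\eta$ by \eqref{eq:es},
$$-\eta\leq\|G^{(t)}\|^2-\E_J(1-\one_\CC)\leq\eta+(7/8)^t.$$
The same argument applies with $\E$ in place of $\E_J$ and $0$ in place of $\eta$. Comparing the two estimates proves the proposition.
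\end{proof}

\section{Boxes with distinct shapes}\label{sec:boxes}

\begin{defin}
Let $X=\prod_{p\in\PP}X_p$ be a finite product of finite probability spaces, and fix numbers $0<\pi_p\leq1/3$. We denote all the probability measures by $\vol$. A \emph{box} is a set $R=\prod_pR_p$ with $\vol(R_p)=\pi_p^{v_p}$ for some integers $v_p\geq0$. The vector $(v_p)_{p\in\PP}$ is its \emph{shape}.
\end{defin}

The basic example is a residue class, whose shape records the factorization of its modulus. Our first lemma is a variation on the theorem of Rogers.

\begin{lem}\label{disjoint}
If $R_1,\ldots,R_n$ are boxes with distinct shapes, then there are pairwise disjoint sets $E_i\subseteq R_i$ such that
$$\vol(E_i)\geq\vol(R_i)\prod_{p\in\PP}\left(1-\frac{\pi_p}{1-\pi_p}\right).$$
\end{lem}

\begin{proof}
We use induction on $|\PP|$. If $\PP$ is empty there is at most one box. Otherwise fix $p\in\PP$, write $R_i=R_{i,p}\times R_i^*$, and let $v(i)$ be the $p$-coordinate of the shape of $R_i$. For each $v$ separately, apply the induction hypothesis to the boxes $R_i^*$ with $v(i)=v$. This gives sets $E_i^*\subseteq R_i^*$.

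Let $E_i$ consist of the pairs $(x,y)\in R_{i,p}\times E_i^*$ such that $x\notin R_{j,p}$ for every $j$ with $v(j)>v(i)$ and $y\in E_j^*$. These sets are pairwise disjoint. For a fixed $y$ there is at most one such $j$ for each value of $v(j)$. Hence the proportion removed from $R_{i,p}$ is at most $\pi_p+\pi_p^2+\cdots$.
\end{proof}

The next proposition is an $L^r$ substitute for bounds on G\'al sums. A large exponent $r$ allows a much smaller constant.

\begin{propos}\label{maximal}
Let $r\geq5$, $0<\delta\leq1$ and $H\geq2$. Suppose that every $\pi=\pi_p$ satisfies $\pi H\leq1/2$ and at least one of the conditions
\begin{enumerate}
\item[(a)] $H^{1-r}\leq\pi$;
\item[(b)] $\pi\leq\left(\frac{\delta}{2r}\right)^4$ and $2H^{1-r}\leq1-\pi^{\delta/4}$.
\end{enumerate}
Then for any boxes $R_1,\ldots,R_n$ with distinct shapes and any $F:X\to[0,\infty)$,
$$\sum_{i=1}^n\vol(R_i)\Bigl(\avg_{R_i}F\Bigr)^r\leq n^\delta\exp\Bigl(3rH\sum_{p\in\PP}\pi_p\Bigr)\int_XF^r.$$
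\end{propos}

We first treat one coordinate, by a Schur test for an inequality of Hardy type.

\begin{lem}\label{local}
Let $r,\delta,H,\pi$ be as above, and let $\theta_0,\theta_1,\ldots\geq0$ have sum $1$. Let $F\geq0$ be a function on a finite probability space. For each $v$ with $\theta_v>0$, let $M_v$ be the average of $F$ on some set of measure $\pi^v$. Then
$$\sum_{v:\,\theta_v>0}\theta_v^\delta\,\pi^vM_v^r\leq e^{3rH\pi}\int F^r.$$
\end{lem}

\begin{proof}
Let $f_j$ be the average over $[\pi^{j+1},\pi^j]$ of the decreasing rearrangement of $F$ on $[0,1]$. Put $g_j=(1-\pi)\pi^jf_j^r$. Then
$$\sum_{j\geq0}g_j\leq\int F^r\qquad\text{and}\qquad M_v\leq\sum_{k\geq0}(1-\pi)\pi^kf_{v+k}.$$
Define $\psi_{v,0}=1$, and $\psi_{v,k}=H^k+\frac{\delta}{2r}\theta_{v+k}\pi^{-k}$ for $k\geq1$. By H\"older's inequality,
$$\pi^vM_v^r\leq\Psi_v^{r-1}\sum_{k\geq0}\psi_{v,k}^{1-r}g_{v+k},\qquad\text{where }\ \Psi_v=\sum_{k\geq0}\pi^k\psi_{v,k}.$$
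We have $\Psi_v\leq1+2H\pi+\frac{\delta}{2r}(1-\theta_v)$. Since $\theta e^{1-\theta}\leq1$, it follows that $\theta_v^\delta\Psi_v^{r-1}\leq e^{2rH\pi}\theta_v^{\delta/2}$. The sum in the lemma is therefore at most
$$e^{2rH\pi}\sum_{j\geq0}g_j\Bigl(\theta_j^{\delta/2}+\sum_{k=1}^j\psi_{j-k,k}^{1-r}\Bigr).$$

It suffices to bound the expression in parentheses by $1+2\pi$. The sum over $k$ is always at most $2H^{1-r}$. This settles case (a), and also case (b) when $\theta_j\leq\pi^{1/2}$. In case (b) with $\theta_j>\pi^{1/2}$ we have $\psi_{j-k,k}\geq\pi^{3/4-k}\geq\pi^{-k/4}$. As $r\geq5$, the sum over $k$ is then at most $\sum_{k\geq1}\pi^k\leq2\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
We use induction on $|\PP|$, the empty case being trivial. Fix $p$ and keep the notation from the proof of Lemma \ref{disjoint}. Let $\theta_vn$ be the number of indices $i$ with $v(i)=v$. When it is positive, put
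$$F_v(y)=\max_{i:\,v(i)=v}\ \avg_{x\in R_{i,p}}F(x,y).$$
Then $\avg_{R_i}F\leq\avg_{R_i^*}F_{v(i)}$. By the induction hypothesis for each $v$, the sum to be estimated is at most
$$n^\delta\exp\Bigl(3rH\sum_{p'\neq p}\pi_{p'}\Bigr)\int\sum_v\theta_v^\delta\,\pi_p^vF_v(y)^r\,dy.$$
Now apply Lemma \ref{local} to $F(\cdot,y)$ for each $y$.
\end{proof}

\section{Unions of progressions}\label{sec:prog}

Let $A_i=\{a_i+mb_i\mid 0\leq m<\ell\}$, for $i\in[n]$, be progressions with distinct positive differences, and let $U$ be their union. We may assume that all $a_i,b_i$ are integers. To see this, choose a $\mathbb Q$-linear map from their span to $\mathbb Q$ that is injective on $U\cup\{0,\pm b_1,\ldots,\pm b_n\}$. Then clear denominators and reverse the progressions whose differences became negative.

Since $|U|\geq\ell$, we may also assume that $n$ is large. We write
$$L=\log\log n,\qquad q_{ij}=\frac{b_j}{\gcd(b_i,b_j)}.$$
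The integers $m$ with $a_i+mb_i\equiv a_j\pmod{b_j}$, if there are any, form one residue class modulo $q_{ij}$.

For very long progressions, Proposition \ref{sieve} and Lemma \ref{disjoint} are enough.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:long}]
Discard at most half of the progressions, and dilate by $2$ if necessary, so that every $v_2(b_i)$ is even. Let $Q=n^2$. For primes $p\leq Q$ take $X_p=\Z/p^V\Z$ with $V$ large, and let $\pi_2=1/4$ and $\pi_p=1/p$ for $p>2$. The classes $a_i\bmod p^{v_p(b_i)}$ define a box $R_i$.

Divide the indices into groups according to $(v_p(b_i))_{p>Q}$. Inside a group $\Gamma$ the shapes are distinct, and $\vol(R_i)$ is proportional to $1/b_i$. Let $\rho_i$ be the proportion of $R_i$ that lies in no $R_j$ with $j\in\Gamma$ and $b_j>b_i$. By Lemma \ref{disjoint} and Mertens' theorem,
\begin{equation}\label{eq:rho}
\sum_{i\in\Gamma}\rho_i=\int\max_{i\in\Gamma}\frac{\one_{R_i}}{\vol(R_i)}\geq\sum_{i\in\Gamma}\frac{\vol(E_i)}{\vol(R_i)}\gg\frac{|\Gamma|}{\log n}.
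\end{equation}

Fix $i$. If $b_j>b_i$ and $q_{ij}\leq Q$, then also $q_{ji}\leq Q$, so $j$ is in the group of $i$. The corresponding classes modulo $q_{ij}$ thus have a union of density at most $1-\rho_i$. Proposition \ref{sieve} applies to them with $t=\lceil20L\rceil$, provided the constant $C$ in the theorem is large. Each $j$ with $q_{ij}>Q$ covers at most $2\ell/n^2$ points of $A_i$. Hence
$$\Bigl|A_i\setminus\bigcup_{j:\,b_j>b_i}A_j\Bigr|\geq\left(\rho_i-\frac{2}{(\log n)^2}-\frac2n\right)\ell.$$
The sets on the left are disjoint. Summing over $i$ and using \eqref{eq:rho} gives $|U|\gg n\ell/\log n$.
\end{proof}

\subsection{Random sets of residue classes}

We now assume only that $\ell\geq n$. The moduli $q_{ij}$ may then be as large as $\ell$, far outside the range of Proposition \ref{sieve}. All we know about a class of modulus $d\leq\ell$ is that it contains a proportion at most $2/d$ of an interval of length $\ell$. We exploit this by adding random residue classes to those that contain a given point. This idea comes from the work on spread families in \cite{ALWZ,FKNP}, and the second moment computation in Lemma \ref{plant} is in the spirit of \cite{MNSZ}.

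Let $P_0=2\cdot10^5$, and let $\PP$ be the set of primes in $(P_0,n]$. By the pigeonhole principle there is $I\subseteq[n]$ with
\begin{equation}\label{eq:I}
|I|\geq n/(2\log_2n)^{P_0}
\end{equation}
such that, for each prime $p\leq P_0$, all $v_p(b_i)$ with $i\in I$ are congruent modulo $\lfloor\log_2n\rfloor+1$. Order $I$ by increasing $b_i4^{-\Omega(b_i)}$, breaking ties arbitrarily, and write $j\succ i$ if $j$ comes after $i$.

\begin{defin}
For $i\in I$, let $\NN_i$ be the set of $j\in I$ such that $j\succ i$, both $q_{ij}$ and $q_{ji}$ are at most $n$, and $a_i\equiv a_j\pmod{\gcd(b_i,b_j)}$. The \emph{width} of $j\in\NN_i$ is $w_{ij}=\Omega(q_{ij})$.
\end{defin}

For $j\in\NN_i$, all prime factors of $q_{ij}q_{ji}$ lie in $\PP$, by the choice of $I$. Moreover $w_{ij}\geq1$, since $q_{ij}=1$ would contradict $j\succ i$. For the other indices we have
\begin{equation}\label{eq:far}
|A_i\cap A_j|\leq1+\ell/n\leq2\ell/n\qquad(j\succ i,\ j\notin\NN_i).
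\end{equation}

Fix an integer $V$ larger than all $v_p(b_i)$. A \emph{cell} is a residue class modulo $p^k$, where $p\in\PP$ and $1\leq k\leq V$. The $p$ cells modulo $p^k$ inside one class modulo $p^{k-1}$ form a \emph{block}. For $x\in\Z$, $j\in\NN_i$ and $d\mid q_{ij}$, define the sets of cells
\begin{align*}
S_i(x)&=\{x\bmod p^k\mid p\in\PP,\ v_p(b_i)<k\leq V\},\\
S_{ij}(d)&=\{a_j\bmod p^k\mid p\in\PP,\ v_p(b_i)<k\leq v_p(b_i)+v_p(d)\},
\end{align*}
and put $S_{ij}=S_{ij}(q_{ij})$. If $x\in A_j$, then $S_{ij}\subseteq S_i(x)$.

For any $S\subseteq S_{ij}(d)$, the integers $m$ with $S\subseteq S_i(a_i+mb_i)$ form one residue class. Its modulus divides $d$, and equals $d$ if $S=S_{ij}(d)$. Therefore, for $x$ uniform in $A_i$,
\begin{equation}\label{eq:spread}
\Pr\bigl(S_{ij}(d)\subseteq S_i(x)\bigr)\leq\frac1d+\frac1\ell\leq\frac2d.
\end{equation}

\begin{defin}
Let $\lambda=(\lambda_p)_{p\in\PP}$ be integers with $4\leq\lambda_p\leq p/1000$, and write $\lambda(q)=\prod_{p\in\PP}\lambda_p^{v_p(q)}$. A \emph{$\lambda$-random set} $W$ is formed by choosing, uniformly and independently, a subset of $\lambda_p$ cells from every block of every $p\in\PP$.
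\end{defin}

Thus $\Pr(S_{ij}(d)\subseteq W)=\lambda(d)/d$. For a set $X$ of cells put
$$Y_i(X)=\sum_{j\in\NN_i:\ S_{ij}\subseteq X}\frac{4^{w_{ij}}}{\lambda(q_{ij})}.$$
Given a threshold $z\geq1$, we write $X=X'\cup X''$, where $X'$ holds the cells of the primes $p\leq z$ and $X''$ holds the others. We use the same notation for other objects indexed by primes. Given also $r$, put
$$\Phi_i(X')=\left(\E_{W''}\,Y_i(X'\cup W'')^{1/r}\right)^r.$$
The next lemma is where the distinctness of the differences is exploited.

\begin{lem}\label{model}
Let $\pi_p=\lambda_p/p$. Suppose that for $p\in\PP$, $p>z$, these numbers satisfy the hypotheses of Proposition \ref{maximal}, with $\delta=1/\log n$ and some $r,H$. Put
$$K=\exp\Bigl(1+3rH\sum_{p\in\PP,\ p>z}\pi_p\Bigr),\qquad\rho=\prod_{p\in\PP,\ p\leq z}(1-2\pi_p).$$
Then at least $\frac34|I|$ indices $i\in I$ satisfy $\Pr\bigl(\Phi_i(W')\leq8K/\rho\bigr)\geq\rho/2$.
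\end{lem}

\begin{proof}
We first realize $W$ by means of boxes. Let $X_p=(\Z/p\Z)^V$ with the uniform measure. For every block of every $p$, choose independently a uniformly random bijection from the block to $\Z/p\Z$. Let $\sigma(c)$ be the resulting label of a cell $c$. For $y\in\prod_pX_p$, let $W(\sigma,y)$ consist of the cells $c$, of any modulus $p^k$, such that
$$y_{p,k}-\sigma(c)\in\{1,\ldots,\lambda_p\}.$$
For each fixed $y$ this is a $\lambda$-random set.

Let $R_i$ be the set of $y$ for which $W(\sigma,y)$ contains all the cells $a_i\bmod p^k$ with $k\leq v_p(b_i)$. For every $\sigma$ this is a box of shape $(v_p(b_i))_{p\in\PP}$. Choosing $\sigma$ uniformly, and then $y$ uniformly in $R_i$, is therefore the same as conditioning a uniform pair $(\sigma,y)$ on $y\in R_i$. The conditioning affects only blocks with $k\leq v_p(b_i)$, and $Y_i$ does not depend on those blocks.

Divide $I$ into groups according to $(v_p(b_i))_{p\notin\PP}$. Inside a group the shapes are distinct, and $\NN_i$ lies in the group of $i$. Fix $\sigma$ and a group $\Gamma$, and put
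$$\Theta=\sum_{j\in\Gamma}\frac{\one_{R_j}}{\vol(R_j)},\qquad\text{so that }\int\Theta=|\Gamma|.$$
Let $i\in\Gamma$ and $j\in\NN_i$. If $y\in R_i$ and $S_{ij}\subseteq W(\sigma,y)$, then $y\in R_j$. Since $j\succ i$, we have $q_{ij}/q_{ji}\geq4^{\Omega(q_{ij})-\Omega(q_{ji})}$. As $\lambda_p\geq4$, it follows that
$$\frac{\vol(R_i)}{\vol(R_j)}=\frac{q_{ij}\,\lambda(q_{ji})}{q_{ji}\,\lambda(q_{ij})}\geq\frac{4^{w_{ij}}}{\lambda(q_{ij})}.$$
Consequently,
\begin{equation}\label{eq:YTheta}
Y_i(W(\sigma,y))\leq\vol(R_i)\,\Theta(y)\qquad(y\in R_i).
\end{equation}

Write $R_i=R_i'\times R_i''$. For each shape of $R_i''$ separately, apply Lemma \ref{disjoint} to the corresponding boxes $R_i'$. We get sets $E_i\subseteq R_i'$, depending only on $\sigma'$, with $\vol(E_i)\geq\rho\vol(R_i')$. For a fixed $y'$, the boxes $R_i''$ with $y'\in E_i$ have distinct shapes. Apply Proposition \ref{maximal} to them with $F=\Theta(y',\cdot)^{1/r}$, use \eqref{eq:YTheta}, and integrate over $y'$. This gives
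$$\sum_{i\in\Gamma}\ \avg_{y'\in R_i'}\ \one_{E_i}(y')\Bigl(\avg_{y''\in R_i''}Y_i(W(\sigma,y))^{1/r}\Bigr)^r\leq K|\Gamma|.$$
Average over $\sigma''$ using Jensen's inequality, then over $\sigma'$, and sum over the groups. We obtain
$$\sum_{i\in I}\E\bigl[\one_{E_i}(y')\,\Phi_i(W')\bigr]\leq K|I|,$$
where in the $i$-th term $y'$ is uniform in $R_i'$. At least $\frac34|I|$ of the terms are at most $4K$. For such $i$, the probability that $y'\in E_i$ and $\Phi_i(W')>8K/\rho$ is at most $\rho/2$, whereas $\Pr(y'\in E_i)\geq\rho$.
\end{proof}

We next relate the random set to the actual points of $A_i$. Let $B_i(w,M)$ be the set of $x\in A_i$ that lie in at least $M$ progressions $A_j$ with $j\in\NN_i$ and $w_{ij}=w$.

\begin{lem}\label{plant}
Let $i\in I$ and $w,M\geq1$. Let $x$ be uniform in $A_i$, and let $W$ be an independent $\lambda$-random set. There is a function $D=D(W)\geq0$ such that:
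\begin{enumerate}
\item[(i)] $D\leq\frac2M\sum_j1/\lambda(q_{ij})$, where the sum is over the $j\in\NN_i$ of width $w$ with $S_{ij}\subseteq W$;
\item[(ii)] $\E D^2\leq2\max_q\prod_{p\mid q}(1+2/\lambda_p)$, where $q$ ranges over products of $w$ primes of $\PP$, with repetitions allowed;
\item[(iii)] every function $g\geq0$ on sets of cells that is nonincreasing under inclusion satisfies
$$\E\bigl[\one_{B_i(w,M)}(x)\,g(W\cup S_i(x))\bigr]\leq\E[D(W)g(W)].$$
\end{enumerate}
\end{lem}

\begin{proof}
If $x\in B_i(w,M)$, select uniformly one $j\in\NN_i$ of width $w$ with $x\in A_j$. Otherwise select nothing. Let $\nu_j$ be the probability that $j$ is selected, and define
$$D(W)=\sum_j\nu_j\frac{\one[S_{ij}\subseteq W]}{\Pr(S_{ij}\subseteq W)}.$$
By \eqref{eq:spread} we have $\nu_j\leq2/(Mq_{ij})$, which gives (i).

For any $j,k\in\NN_i$ there is $d\mid q_{ij}$ with $S_{ij}\cap S_{ik}=S_{ij}(d)$. Different blocks are independent, and two cells of one block are negatively correlated. Hence
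$$\frac{\Pr(S_{ij}\cup S_{ik}\subseteq W)}{\Pr(S_{ij}\subseteq W)\Pr(S_{ik}\subseteq W)}\leq\frac{d}{\lambda(d)}.$$
For fixed $j$ and $d$, the sum of $\nu_k$ over all $k$ with $S_{ik}\supseteq S_{ij}(d)$ is at most $2/d$, by \eqref{eq:spread}. So $\E D^2\leq2\sum_j\nu_j\sum_{d\mid q_{ij}}1/\lambda(d)$, which gives (ii).

The left side of (iii) is at most $\sum_j\nu_j\,\E g(W\cup S_{ij})$. Each block contains at most one cell of $S_{ij}$. Whenever that cell is missing from $W$, put it in place of a uniformly chosen cell of $W$ in the same block. The resulting subset of $W\cup S_{ij}$ is distributed as $W$ conditioned on $S_{ij}\subseteq W$. Thus $\E g(W\cup S_{ij})\leq\E[g(W)\mid S_{ij}\subseteq W]$, and (iii) follows.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:main}}

We use the last two lemmas twice. The first application disposes of large widths.

\begin{lem}\label{wide}
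For at least $\frac34|I|$ indices $i\in I$, at most $e^{-L^2}\ell$ points of $A_i$ lie in some $A_j$ with $j\in\NN_i$ and $w_{ij}>L^4$.
\end{lem}

\begin{proof}
Take $z=1$, $r=\lceil L\rceil$, $H=e^6$ and $\lambda_p=\min\{8r,\lfloor p/1000\rfloor\}$. Then $\pi_pH\leq1/2$ and $H^{1-r}\leq e^6(\log n)^{-6}$. Let $\delta=1/\log n$. If $\pi_p>(\frac{\delta}{2r})^4$, then condition (a) of Proposition \ref{maximal} holds. Otherwise (b) holds, since $1-\pi_p^{\delta/4}\geq\delta/8$. So Lemma \ref{model} applies, with $\rho=1$ and $\log K=O(L^3)$. For at least $\frac34|I|$ indices $i$ it gives
$$\E\,Y_i(W)^{1/r}\leq(8K)^{1/r}.$$

Fix such an $i$ and a width $w$, and take $D$ from Lemma \ref{plant} with $M=1$. By (i) we have $D\leq2\cdot4^{-w}Y_i(W)$, so
$$\Pr(D>2^{-w})\leq(16K\,2^{-w})^{1/r}.$$
Only $O(L)$ primes have $\lambda_p<8r$, so (ii) gives $\E D^2\leq\exp\bigl(O(L)+\frac{w}{4r}\bigr)$. By (iii) with $g=1$ and the Cauchy--Schwarz inequality,
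$$\frac{|B_i(w,1)|}{\ell}\leq\E D\leq2^{-w}+\sqrt{\E D^2\cdot\Pr(D>2^{-w})}\leq2^{-w}+\exp\left(O(L^2)-\frac{w}{5r}\right).$$
The sum of the right side over $w>L^4$ is less than $e^{-L^2}$.
\end{proof}

If $q_{ij}$ has at most $L^4$ prime factors, then its factors below $n^{1/L^9}$ have a product small enough for Proposition \ref{sieve}. The remaining primes are so large that Proposition \ref{maximal} handles them with a bounded exponent $r$. This is the basis of the second application.

\begin{propos}\label{light}
There is an absolute constant $C_1$ such that the following holds for at least $\frac12|I|$ indices $i\in I$. At least $\ell/(\log n)^{C_1}$ points of $A_i$ lie in at most $(\log n)^{C_1}$ progressions $A_j$ with $j\in\NN_i$.
\end{propos}

\begin{proof}
Take $z=n^{1/L^9}$, $r=21$ and $H=\sqrt L$. Let $W$ be the random set with all $\lambda_p=100$, and let $W_+$ be the random set with all $\lambda_p=101$. In this proof $Y_i$, $\Phi_i$, $\pi_p$, $K$ and $\rho$ refer to $W_+$.

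For $p>z$ we have $\pi_p\leq z^{-1/2}$, which is smaller than any fixed negative power of $\log n$. With $\delta=1/\log n$,
$$1-\pi_p^{\delta/4}\geq1-e^{-1/(8L^9)}\geq2L^{-10}=2H^{1-r}.$$
So condition (b) holds and Lemma \ref{model} applies. By Mertens' theorem, $\log K=O(\sqrt L\log L)$ and $\rho\geq(\log n)^{-203}$. At least $\frac12|I|$ indices satisfy the conclusions of both Lemma \ref{model} and Lemma \ref{wide}. Fix one such $i$, and set
$$\varepsilon=\frac{\rho}{32L^4},\qquad N=\frac{2}{\varepsilon^2},\qquad T=\frac{8K}{\rho}(4NL^4)^{21},\qquad M=\frac{2T}{\varepsilon}.$$
Each of $1/\varepsilon$, $N$, $T$, $M$ is at most a fixed power of $\log n$. For $1\leq w\leq L^4$ put
$$t_w=T(101/2)^w,\qquad N_w=\lceil Ne^{w/50}\rceil,$$
and let $Z_w(X)$ count the $j\in\NN_i$ of width $w$ with $S_{ij}\subseteq X$.

We will construct a test function $g$. Its mean will be at least about $\rho/4$, and points of high multiplicity will contribute only a small part of that.

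\medskip
\noindent\emph{The test function.}
For each $w\leq L^4$ perform $N_w$ independent trials. In one trial we draw a fresh copy of $W''$. We then mark, independently with probability $1/t_w$, each $j\in\NN_i$ of width $w$ for which $S_{ij}''$ is contained in this copy. For a set $X$ of cells, let $g(X)$ be the probability that no marked $j$ has $S_{ij}'\subseteq X$. This function is nonincreasing, depends only on $X'$, and is given by
$$g(X)=\prod_{w\leq L^4}(1-f_w(X'))^{N_w},\qquad f_w(X')=\E_{W''}\left[1-(1-1/t_w)^{Z_w(X'\cup W'')}\right].$$
Note that
\begin{equation}\label{eq:fw}
\tfrac12\Pr\bigl(Z_w(X'\cup W'')>t_w\bigr)\leq f_w(X')\leq\E\min\bigl\{1,Z_w(X'\cup W'')/t_w\bigr\}.
\end{equation}

\medskip
\noindent\emph{The mean of $g$.}
We have $Z_w/t_w\leq2^{-w}Y_i/T$, and $W''$ can be coupled to be a subset of $W_+''$. Since $\min\{1,u\}\leq u^{1/21}$, the upper bound in \eqref{eq:fw} gives
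$$f_w(X')\leq\bigl(2^{-w}\Phi_i(X')/T\bigr)^{1/21}.$$
Suppose that $\Phi_i(X')\leq8K/\rho$. As $e^{1/50}<2^{1/21}$, we get $N_wf_w(X')\leq1/(2L^4)$ for all $w$, and so $g(X)\geq1/2$. By the choice of $i$,
$$\E g(W_+)\geq\rho/4.$$

First let $x=a_i+mb_i$, with $m$ uniform modulo $\prod_{p\in\PP}p^V$ and independent of $W$. Then $W\cup S_i(x)$ can be coupled to be a subset of $W_+$, as follows. In each block choose one extra cell, uniformly and independently. Add it to $W$, or, if it is already in $W$, add a uniformly chosen missing cell of the block. By symmetry the result is distributed as $W_+$. Following the extra cells from each class $a_i\bmod p^{v_p(b_i)}$ to higher powers of $p$ produces a set distributed as $S_i(x)$. Hence $\E g(W\cup S_i(x))\geq\rho/4$ for this choice of $x$.

Now fix $W$ and the marks. Consider the integers $m$ for which some marked $j$ has $S_{ij}'\setminus W\subseteq S_i(a_i+mb_i)$. They form a union of residue classes with moduli at most
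$$Q=z^{L^4}=n^{1/L^5}.$$
Proposition \ref{sieve} applies with $t=\lceil L^{5/4}\rceil$, because $t^2h^2\log Q=O(L^{-1/2}\log n)$. Its error term is $o(\rho)$. Averaging over $W$ and the marks, we conclude that for $x$ uniform in $A_i$,
\begin{equation}\label{eq:glower}
\E g(W\cup S_i(x))\geq\rho/4-o(\rho).
\end{equation}

\medskip
\noindent\emph{The points of high multiplicity.}
Fix $w\leq L^4$ and take $D$ from Lemma \ref{plant}, applied to $W$ and $M$. By (i), whenever $Z_w(W)\leq t_w$ we have
$$D\leq\frac{2t_w}{M\,100^w}\leq\varepsilon.$$
By (ii), $\E D^2\leq2e^{w/50}$. Conditioning on $W'$ and using the lower bound in \eqref{eq:fw}, we get
$$\E\bigl[g(W)^2\,\one[Z_w(W)>t_w]\bigr]\leq\max_{0\leq f\leq1}2f(1-f)^{N_w}\leq\frac1{N_w}.$$
By (iii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gupper}
\E\bigl[\one_{B_i(w,M)}(x)\,g(W\cup S_i(x))\bigr]\leq\varepsilon+\sqrt{2e^{w/50}/N_w}\leq2\varepsilon.
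\end{equation}

The sum of \eqref{eq:gupper} over $w\leq L^4$ is at most $\rho/16$. Since $g\leq1$, comparison with \eqref{eq:glower} shows that a proportion at least $3\rho/16-o(\rho)$ of $A_i$ lies in none of the sets $B_i(w,M)$ with $w\leq L^4$. Remove also the points counted in Lemma \ref{wide}, whose proportion is at most $e^{-L^2}=o(\rho)$. At least $\rho\ell/8$ points remain, and each lies in at most $ML^4$ progressions $A_j$ with $j\in\NN_i$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\Delta=(\log n)^{C_1}$. By \eqref{eq:far}, for every $i\in I$,
$$\sum_{j\succ i,\ j\notin\NN_i}|A_i\cap A_j|\leq2\ell.$$
So at most $\ell/(2\Delta)$ points of $A_i$ lie in more than $4\Delta$ of these progressions. By Proposition \ref{light}, there are therefore at least $|I|\ell/(4\Delta)$ pairs $(i,x)$ such that $x\in A_i$ and $x$ lies in at most $5\Delta$ progressions $A_j$ with $j\succ i$.

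In such a pair, $i$ is among the last $5\Delta+1$ indices of $I$ whose progressions contain $x$. Hence each $x$ appears in at most $6\Delta$ pairs, and
$$|U|\geq\frac{|I|\,\ell}{24\Delta^2}.$$
Together with \eqref{eq:I}, this is the required bound.
\end{proof}

\subsection{Tightness of the lower bounds}

We take as differences the integers up to $n$ that have unusually many prime factors. Two classical estimates are needed; see \cite[Chapters II.6 and III.3]{Ten}. Fix $A\geq1$. By the Sathe--Selberg theorem, uniformly for $1\leq k\leq AL$,
\begin{equation}\label{eq:SS}
|\{b\leq n\mid\omega(b)=k\}|\asymp_A\frac{n}{\log n}\cdot\frac{L^{k-1}}{(k-1)!}.
\end{equation}
Also, if $f$ is multiplicative and takes values in $[0,A]$ on prime powers, then for $X\geq2$
\begin{equation}\label{eq:mean}
\sum_{x\leq X}f(x)\ll_A\frac{X}{\log X}\exp\Bigl(\sum_{p\leq X}\frac{f(p)}p\Bigr).
\end{equation}

\begin{propos}\label{upper}
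For every $\varepsilon>0$, if $n$ is large enough in terms of $\varepsilon$ and $\ell\geq n$, then $u_\ell(n)\leq n\ell/(\log n)^{1-\varepsilon}$.
\end{propos}

\begin{proof}
Choose $0<\theta<1$ with $\theta+\theta\log(1/\theta)<\varepsilon/2$. Put $A=e^{1/\theta}$, $k=\lfloor AL\rfloor$ and $B=\{b\leq n\mid\omega(b)=k\}$. By \eqref{eq:SS},
$$|B|=n(\log n)^{A-1-A\log A+o(1)}.$$
We count the distinct products $bm$ with $b\in B$ and $m\in[\ell]$. Let $\omega_b(m)$ be the number of primes $p\leq n$ that divide $m$ but not $b$.

For $b\in B$ we have $\sum_{p\mid b}1/p=o(L)$. Apply \eqref{eq:mean} to $f(m)=\theta^{\omega_b(m)}$. The number of $m\leq\ell$ with $\omega_b(m)\leq\theta L$ is then at most
$$\theta^{-\theta L}\,\ell\,(\log n)^{\theta-1+o(1)}\leq\ell\,(\log n)^{-1+\varepsilon/2}.$$

Every other product is an integer $x\leq n\ell$ with at least $k+\theta L$ distinct prime factors $p\leq n$. Apply \eqref{eq:mean} to $f(x)=A^{\omega_1(x)}$. The number of these integers is
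$$\ll_AA^{-k-\theta L}\,n\ell\,(\log n)^{A-1}=|B|\,\ell\,(\log n)^{-1+o(1)}.$$

Thus the progressions $\{b,2b,\ldots,\ell b\}$ with $b\in B$ cover at most $2|B|\ell(\log n)^{-1+\varepsilon/2}$ points. Take $\lceil n/|B|\rceil\leq2n/|B|$ copies of this family, dilated by distinct powers of $n+1$. All the differences are distinct, and any $n$ of these progressions give the claimed bound.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:long}.

\section{Further consequences}\label{sec:app}

Theorem \ref{thm:main} can be read as a statement about sieving. For distinct moduli of comparable size, the union bound is accurate up to a power of the logarithm of their number. This holds for all residues, in intervals that may be much shorter than the common period.

\begin{theorem}\label{thm:app}
There are absolute constants $c,C>0$ with the following property. Let $n\geq2$, let $b_1,\ldots,b_n$ be distinct integers in $[y,2y]$, and let $a_1,\ldots,a_n$ be any integers. Then every interval $J$ of at least $2yn$ integers satisfies
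$$\frac{c}{(\log n)^C}\sum_{i=1}^n\frac1{b_i}\leq\frac{1}{|J|}\Bigl|J\cap\bigcup_{i=1}^n(a_i+b_i\Z)\Bigr|\leq2\sum_{i=1}^n\frac1{b_i}.$$
\end{theorem}

\begin{proof}
The $i$-th class has at most $2|J|/b_i$ points in $J$, which gives the upper bound. Each class also has at least $\ell=\lfloor|J|/(2y)\rfloor\geq n$ consecutive terms in $J$. Since
$$n\ell\geq\frac{n|J|}{4y}\geq\frac{|J|}4\sum_{i=1}^n\frac1{b_i},$$
the lower bound follows from Theorem \ref{thm:main}.
\end{proof}

\begin{urem}
The exponent $C$ produced by our proof of Theorem \ref{thm:main} is large. Theorem \ref{thm:long} suggests asking whether $u_n(n)=n^2/(\log n)^{1+o(1)}$; we do not prove this.

For $2\leq\ell<n$, keeping only $\ell$ of the progressions gives $u_\ell(n)\geq c\,\ell^2/(\log\ell)^C$. The range $\ell\leq n^{1-\varepsilon}$ is tied to the arithmetic Kakeya conjecture, and our method does not improve the power of $n$ there. See \cite{GR} for that conjecture and \cite{CK} for recent work on short progressions.
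\end{urem}

\end{document}
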